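\documentclass{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\Bpp}{\mathcal{B}_{pp}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title[Solvability of $\Bpp$-groups]{Minimal supplements and the solvability of $\Bpp$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite group is a $\Bpp$-group if its irredundant generating sets made of elements of prime power order all have the same size. Lucchini and Spiga showed that these groups are solvable. We give a shorter proof, based on the freedom to lift the generators of a quotient into any minimal supplement. It still uses the classification of the finite simple groups, but it needs no fixed point ratio estimates, no computer calculations and no earlier results on independent generating sets.
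\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Every group considered below is finite. A \emph{$pp$-element} is an element of prime power order. A \emph{$pp$-base} of a group $G$ is a generating set of $pp$-elements, no proper subset of which generates $G$. (Since the Frattini subgroup $\Phi(G)$ consists of non-generators, this agrees with the usual definition by independence modulo $\Phi(G)$.) One calls $G$ a \emph{$\Bpp$-group} when all its $pp$-bases have the same size.

Our purpose is to give a simpler proof of the following theorem.

\begin{theorem}[Lucchini and Spiga \cite{LS}]\label{thm:main}
Every $\Bpp$-group is solvable.
\end{theorem}

This result answers a question of Krempa and Stocka~\cite{KS}. Together with the description of the solvable $\Bpp$-groups in~\cite{KS,St}, it determines all $\Bpp$-groups. Its analogue for generators of arbitrary order is due to Apisa and Klopsch~\cite{AK}.

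The proof in~\cite{LS} passes to an almost simple group $H$ with socle $S$, by means of Lucchini's results~\cite{L1,L2} on independent generating sets of largest size. For seven families of groups of Lie type it then shows that \emph{every} supplement to $S$ generates $H$ together with one $pp$-element. That step uses large Zsigmondy primes, four bounds on fixed point ratios and several computer calculations. The sporadic groups require further computations.

We exploit the fact that one well-chosen supplement is enough. If $N\unlhd G$, a \emph{supplement} to $N$ is a subgroup $K$ with $KN=G$. Let $K$ be a supplement that is minimal under inclusion. A \emph{$K$-base} is a set $X$ of $pp$-elements of $N$ that is minimal subject to $\langle K,X\rangle=G$. A \emph{relative base} of $(G,N)$ is a $K$-base for some minimal supplement $K$. Two short lemmas reduce Theorem~\ref{thm:main} to the next statement.

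\begin{theorem}\label{thm:as}
If $H$ is almost simple with socle $S$, then $(H,S)$ has relative bases of two different sizes.
\end{theorem}

Since $K$ may vary, small relative bases come from two elementary covering arguments. Large ones come from subgroups of $S$ normalized by a common supplement. The three families for which~\cite{LS} needs bounds on fixed point ratios are all settled by one construction: the pairwise intersections of a Borel subgroup, a monomial subgroup and the centralizer of an involutory automorphism.

From~\cite{LS} we keep the passage to an almost simple group, the use of King's theorem, the division into cases by orbits on the Dynkin diagram, and the choice of elements by primitive prime divisors. Other borrowed ideas are credited where they occur. We also recover the second theorem of~\cite{LS}.

\begin{corollary}[\cite{LS}]\label{cor:bound}
Suppose that a chief series of $G$ has $a$ non-Frattini factors and $b$ non-abelian factors. Then $G$ has a $pp$-base of size at least $a+b$.
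\end{corollary}

Section~\ref{sec:prelim} contains the elementary part of the argument. The two theorems are proved in Section~\ref{sec:proofs}, and the corollary in Section~\ref{sec:bound}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and quoted results}\label{sec:notation}
The letter $H$ always denotes an almost simple group, and $S$ its socle. In $H$, supplements and relative bases refer to $S$. By the Frattini argument, the normalizer of a non-trivial Sylow subgroup of $S$ is a proper supplement. So minimal supplements are proper, and relative bases of $(H,S)$ are non-empty.

We write $n_2$ for the $2$-part of an integer $n$. For $x\in S$, let $\M(x)$ be the set of maximal subgroups of $H$ that contain $x$ but not $S$. Suppose that $R=\langle x\rangle$ is a Sylow subgroup of $S$ and that $M\in\M(x)$. By Sylow's theorem $N_S(R)$ is transitive on the conjugates of $M$ containing $x$, so their number is
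\begin{equation}\label{eq:count}
|N_S(R):N_{M\cap S}(R)|=|N_H(R):N_M(R)|.
\end{equation}

We use the classification of the finite simple groups and the following results.
\begin{description}
\item[King's theorem \cite{King}] Every non-abelian simple group has a generating pair consisting of an involution and an element of prime order.
\item[Zsigmondy's theorem \cite{Z}] If $p$ is prime, $k\ge3$ and $(p,k)\neq(2,6)$, then $p$ has order exactly $k$ modulo some prime $r$. Such an $r$ is called a \emph{primitive prime divisor} of $p^k-1$, and it satisfies $r\equiv1\pmod k$.
\item[Groups of Lie type {\cite[Chapter 2]{GLS}}] We count ${}^2F_4(2)'$ as sporadic, and regard $\Sp_4(2)'$, $G_2(2)'$ and ${}^2G_2(3)'$ as $\PSL_2(9)$, $\PSU_3(3)$ and $\PSL_2(8)$. A simple group $S$ of Lie type then has a standard $BN$-pair $(B,N)$. Modulo $S$, the group $\Aut(S)$ is generated by diagonal, field and graph automorphisms, all of which normalize $B$ and $N$. Only the graph automorphisms move the simple reflections. They occur only for untwisted groups, and they act as symmetries of the Coxeter diagram.
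\end{description}
We also read some facts from the lists of maximal subgroups in~\cite{BHR,Atlas}. These are stated where they are needed.

\subsection{Reduction to almost simple groups}
The first lemma adapts the proof of \cite[Proposition~1.1]{AK}. Its assertion about quotients is in~\cite{KS}.

\begin{lemma}\label{l:add}
Let $N\unlhd G$, let $Y$ be a $pp$-base of $G/N$ and let $X$ be a relative base of $(G,N)$. Then $G$ has a $pp$-base of size $|Y|+|X|$. In particular, if $G$ is a $\Bpp$-group, then so is $G/N$, and all relative bases of $(G,N)$ have the same size.
\end{lemma}

\begin{proof}
Say $X$ is a $K$-base. Lift each element of $Y$ to a $pp$-element of $K$, by taking the appropriate primary component of any preimage in $K$. The set $\tilde Y$ of these lifts generates a supplement, so $\langle\tilde Y\rangle=K$ by minimality. Hence $\tilde Y\cup X$ generates $G$. No element of $\tilde Y$ can be omitted, as one sees modulo $N$. No element of $X$ can be omitted, because $X$ is a $K$-base. For the last assertion, fix one of $X$ and $Y$ and vary the other.
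\end{proof}

The second lemma uses the standard wreath product embedding, as does~\cite{LS}.

\begin{lemma}\label{l:wreath}
Let $N$ be a non-abelian minimal normal subgroup of $G$, let $S$ be a simple direct factor of $N$, and let $H$ be the image of the conjugation map $\pi\colon N_G(S)\to\Aut(S)$. Then every relative base of $(H,S)$ is a relative base of $(G,N)$.
\end{lemma}

\begin{proof}
The action on $N\cong S^n$ gives a homomorphism $G\to H\wr\Sym(n)$. It maps $N$ isomorphically onto $S^n$ and $S$ onto the first factor, and its first coordinate on $N_G(S)$ is $\pi$. For a supplement $J$ in $H$, let $\hat J\le G$ be the preimage of $J\wr\Sym(n)$. Then $\hat J\cap S=J\cap S$. Moreover $\hat JN=G$, because $(J\wr\Sym(n))S^n=H\wr\Sym(n)$.

Let $L$ be a minimal supplement in $H$ and let $X$ be an $L$-base. Choose a minimal supplement $K$ to $N$ inside $\hat L$. As $N_G(S)=N_K(S)N$, the subgroup $\pi(N_K(S))$ of $L$ is a supplement in $H$, so it equals $L$. Thus $\langle K,X\rangle$ contains the $L$-conjugates of the elements of $X$. These generate a non-trivial subgroup of $S$ that is normal in $\langle L,X\rangle=H$, so they generate $S$. Since $K$ is transitive on the simple factors of $N$, we get $\langle K,X\rangle=G$.

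If $X'\subsetneq X$, then $J=\langle L,X'\rangle$ is a proper supplement, so $S\nleq J$ and $\langle K,X'\rangle\le\hat J<G$. Hence $X$ is a $K$-base.
\end{proof}

\subsection{Large and small relative bases}
Let $k\geq 2$. Subgroups $A_1,\dots,A_k$ of $S$ form an \emph{irredundant family} if they generate $S$, while no $k-1$ of them do. The next argument is modelled on \cite[Lemma~2.4]{AK}.

\begin{lemma}\label{l:large}
If a supplement $L$ normalizes each member of an irredundant family $A_1,\dots,A_k$, then $(H,S)$ has a relative base of size at least $k$.
\end{lemma}

\begin{proof}
Take a minimal supplement $K\le L$. The $pp$-elements in $A_1\cup\dots\cup A_k$ generate $S$, so they include a $K$-base $X$. For each $i$, the subgroup $D_i=\langle A_j\mid j\ne i\rangle$ satisfies $1<D_i<S$, whence $K\le N_H(D_i)<H$. So $X\not\subseteq D_i$, and some element of $X$ lies in $A_i$ and in no other $A_j$.
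\end{proof}

Part (a) below rests on the known observation that a generating conjugacy class is not covered by two proper subgroups (compare~\cite{Gur}). We include the argument.

\begin{lemma}\label{l:small}
Let $H\ne S$ and let $x\in S$ be a $pp$-element. Then $\{x\}$ is a relative base under either of these hypotheses:
\begin{enumerate}
\item[(a)] $|\M(x)|\le2$;
\item[(b)] $|H:S|=2$ and $\sum_{M\in\M(x)}1/|H:M|_2<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to find a minimal supplement that lies in no member of $\M(x)$.

(a) Suppose there is none, and write $\M(x)=\{M_1,M_2\}$, possibly with $M_1=M_2$. Let $C$ be the $H$-class of a non-identity element of a minimal supplement. Conjugates of minimal supplements are minimal supplements, so $C\subseteq M_1\cup M_2$. Also $C\not\subseteq M_2$, because $\langle C\rangle\ge S$. Thus $D=\langle C\setminus M_2\rangle$ lies in $M_1$ but not in $M_2$, and it is normalized by $\langle M_2,D\rangle=H$. This gives $S\le D\le M_1$, a contradiction.

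(b) Let $P$ be a Sylow $2$-subgroup of $H$. The set $P\setminus S$ has $|P|/2$ elements, and a subgroup $M$ contains at most $|P\cap M|/2\le |P|/(2|H:M|_2)$ of them. So some $y\in P\setminus S$ lies in no member of $\M(x)$. The supplement $\langle y\rangle$ is minimal, since its proper subgroups lie in $\langle y^2\rangle\le S$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:as}}\label{sec:proofs}

\subsection{Three lemmas on simple groups}

\begin{lemma}\label{l:spor}
If $S$ is sporadic and $H\ne S$, then there is a relative base of size $1$ and another of size at least $2$.
\end{lemma}

\begin{proof}
Here $|H:S|=2$, and $S$ is one of the groups in Table~\ref{tab}. Let $x$ have the prime order $r$ given there, so that $R=\langle x\rangle$ is a Sylow subgroup of $S$. The fourth column lists the classes of maximal subgroups $M\neq S$ of $H$ of order divisible by $r$. They are taken from~\cite{Atlas}, whose notation we follow; see also~\cite{W} for the completeness of the lists. Each class has one member in $\M(x)$, unless a larger number, obtained from~\eqref{eq:count}, appears in square brackets. Every sum in the last column is less than $1$, so $\{x\}$ is a relative base by Lemma~\ref{l:small}(b).

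\begin{table}[ht]
\centering
\begin{tabular}{lllll}
\toprule
$S$ & $r$ & $N_H(R)$ & $M$ & $\sum 1/|H:M|_2$\\
\midrule
$M_{12}$ & $11$ & $11{:}10$ & $L_2(11){:}2$, \ $L_2(11){:}2$ & $2^{-4}+2^{-4}$\\
$M_{22}$ & $11$ & $11{:}10$ & $L_2(11){:}2$ & $2^{-5}$\\
$J_2$ & $7$ & $2\times7{:}6$ & $U_3(3){:}2$ $[2]$, \ $2\times L_3(2){:}2$ & $2\cdot2^{-2}+2^{-3}$\\
$HS$ & $11$ & $11{:}10$ & $M_{22}{:}2$ & $2^{-2}$\\
$J_3$ & $19$ & $19{:}18$ & $19{:}18$ & $2^{-7}$\\
$McL$ & $11$ & $2\times11{:}5$ & $2\times M_{11}$ & $2^{-3}$\\
$He$ & $17$ & $17{:}16$ & $S_4(4){:}4$ & $2^{-1}$\\
$Suz$ & $13$ & $13{:}12$ & $G_2(4){:}2$, \ $L_2(25){:}2$ $[3]$ & $2^{-1}+3\cdot2^{-10}$\\
$O'N$ & $31$ & $31{:}30$ & $31{:}30$ & $2^{-9}$\\
$Fi_{22}$ & $13$ & $13{:}12$ & ${}^2F_4(2)$, \ $G_2(3){:}2$ & $2^{-6}+2^{-11}$\\
$HN$ & $19$ & $19{:}18$ & $U_3(8){:}6$ & $2^{-5}$\\
$Fi_{24}'$ & $29$ & $29{:}28$ & $29{:}28$ & $2^{-20}$\\
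${}^2F_4(2)'$ & $13$ & $13{:}12$ & $13{:}12$, \ $L_2(25).2$ $[3]$ & $2^{-10}+3\cdot2^{-8}$\\
\bottomrule
\end{tabular}
\medskip
\caption{The set $\M(x)$ for $H=S.2$ with $S$ sporadic.}\label{tab}
\end{table}

Now take $M\in\M(x)$ and a $2$-element $y\in M\setminus S$. The number $|H:M|$ of conjugates of $M$ is even, so $y$ normalizes, and hence lies in, a second conjugate $M^h$. The subgroup $\langle M\cap S,M^h\cap S\rangle$ is normalized by $y$, hence by $\langle M,M^h\rangle=H$, and so it equals $S$. Apply Lemma~\ref{l:large} to $M\cap S$ and $M^h\cap S$, with $L=\langle y\rangle$.
\end{proof}

A \emph{unitary subgroup} of $\PSL_3(q_0^2)$ means a subgroup $\PSU_3(q_0)$ defined by a non-degenerate Hermitian form on the natural module.

\begin{lemma}\label{l:three}
There is a relative base of size at least $3$ in each of the following cases:
\begin{enumerate}
\item[(a)] $S=\Sp_4(q)$ with $q=2^f\ge4$, or $S=G_2(q)$ with $q=3^f$;
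\item[(b)] $S=\PSL_3(q)$ with $q=q_0^2$, and $N_H(S_0)$ is a supplement for some unitary subgroup $S_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We find a $BN$-pair $(B,N)$ of $S$, a maximal subgroup $S_0$ of $S$, and a supplement $L$ normalizing $B$, $N$ and $S_0$, such that
\begin{equation}\label{eq:three}
S_0=\langle B\cap S_0,\,N\cap S_0\rangle\qquad\text{and}\qquad T:=B\cap N\nleq S_0.
\end{equation}
The subgroups $B\cap S_0$, $N\cap S_0$ and $T$ then generate $S$, while any two of them lie in one of $B$, $N$, $S_0$. So Lemma~\ref{l:large} applies.

(a) Take the standard $BN$-pair. We have $\Aut(S)=S\rtimes\langle\rho\rangle$, where $\rho$ is a graph automorphism of order $2f$. Put $L=H\cap\langle\rho\rangle$ and $S_0=C_S(\rho^f)$. Then $S_0$ is $\Sp_4(\sqrt q)$ or $G_2(\sqrt q)$ if $f$ is even, and ${}^2B_2(q)$ or ${}^2G_2(q)$ if $f$ is odd. It is maximal in $S$ by \cite[Tables~8.14 and~8.42]{BHR}. The Bruhat decomposition of $S_0$ gives the first part of~\eqref{eq:three}. The second holds because $|T|=(q-1)^2$, whereas $|T\cap S_0|$ is $(\sqrt q-1)^2$ or $q-1$.

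(b) The subgroup $S_0$ is maximal in $S$ by \cite[Table~8.3]{BHR}. The group $H$ acts on the flags of the projective plane. Let $\Omega$ be the set of flags $(v,v^\perp)$ with $v$ an isotropic point. These are exactly the flags fixed by some Sylow subgroup of $S_0$ in the defining characteristic, so $N_H(S_0)$ preserves $\Omega$. As $S_0$ is $2$-transitive on $\Omega$, the pointwise stabilizer $L$ in $N_H(S_0)$ of two flags of $\Omega$ is a supplement.

The two flags are opposite, so they determine a triangle. Let $B$ and $N$ be the stabilizers in $S$ of the first flag and of the triangle. Both are normalized by $L$. By $2$-transitivity, $B\cap S_0$ is maximal in $S_0$, and $N\cap S_0$ contains an element interchanging the two flags. Finally,
\[
|T\cap S_0|=\frac{q-1}{\gcd(3,q_0+1)}<\frac{(q-1)^2}{\gcd(3,q-1)}=|T|.
\]
This proves~\eqref{eq:three}.
\end{proof}

\begin{lemma}\label{l:low}
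Let $H\ne S$, where $S$ is $\PSL_2(q)$, $\PSL_3(q)$, $\PSU_3(q)$, ${}^2B_2(q)$ or ${}^2G_2(q)$. Then either $|\M(x)|\le2$ for some $pp$-element $x\in S$, or $H$ is as in Lemma~\textup{\ref{l:three}(b)}.
\end{lemma}

\begin{proof}
Write $q=p^f$ with $p$ prime. We take $x$ to generate a cyclic Sylow subgroup $R$ of $S$. The maximal subgroups of $H$ are listed in \cite[Tables~8.1--8.6, 8.16 and~8.43]{BHR}.

For $S=\PSL_2(p)$ take $|R|=p$; this also covers $\PSL_2(4)\cong\PSL_2(5)$ and $\PSL_3(2)\cong\PSL_2(7)$. For $S=\PSL_2(8)$ take $|R|=9$. In these groups every proper subgroup containing $R$ normalizes it, so $\M(x)=\{N_H(R)\}$. In $\PSL_3(4)$ a unitary subgroup $3^2{:}Q_8$ is the normalizer of a Sylow $3$-subgroup, so the second alternative holds by the Frattini argument.

In the remaining cases put $e=2,3,6,4,6$ for the five families, respectively. By Zsigmondy's theorem $p^{ef}-1$ has a primitive prime divisor $r$. Choose $r$ so that a Sylow $r$-subgroup $R$ of $S$ is as large as possible. The group $R$ is cyclic. We have $r\equiv1\pmod{ef}$, and $r\nmid p^i-1$ for $0<i<ef$. On comparing this with the orders in the tables, we see that each $M\in\M(x)$ other than $N_H(R)$ satisfies one of the following:
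\begin{enumerate}
\item $S=\PSL_3(q)$ and $M\cap S$ is a unitary subgroup;
\item $S=\PSL_2(p^2)$, $|R|=5$ and $M\cap S\cong\Alt(5)$;
\item $S=\PSL_3(p)$ or $\PSU_3(p)$, $|R|=7$ and $M\cap S\cong\PSL_2(7)$ or $\Alt(7)$.
\end{enumerate}
If there is no such $M$, or if (1) occurs, we are done. Suppose that (2) or (3) occurs. According as $S$ is $\PSL_2(p^2)$, $\PSL_3(p)$ or $\PSU_3(p)$, let $c$ be
\[
\frac{p^2+1}{2},\qquad\frac{p^2+p+1}{\gcd(3,p-1)}\qquad\text{or}\qquad\frac{p^2-p+1}{\gcd(3,p+1)}.
\]
Then $c$ divides $|S|$. Every prime factor of $c$ is a primitive prime divisor of $p^{ef}-1$, so it is at least $5$ in case (2) and at least $7$ in case (3). The choice of $r$ now forces $c=5$ or $c=7$, respectively. Since $\PSL_3(2)$ has been dealt with, $S$ is $\PSL_2(9)$, $\PSU_3(3)$ or $\PSU_3(5)$.

For these three socles, $N_S(R)$ is $5{:}2$ or $7{:}3$ and lies in every member of $\M(x)$. Moreover, by~\cite{Atlas}, the members of $\M(x)$ belong to at most two conjugacy classes of subgroups of $H$. Hence $|\M(x)|\le2$ by~\eqref{eq:count}.
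\end{proof}

\subsection{Completing the argument}

\begin{proof}[Proof of Theorem~\ref{thm:as}]
By King's theorem some relative base has size at most $2$. It is therefore enough to find either a relative base of size at least $3$, or one of size $1$ and one of size at least $2$.

Suppose $H=S$. The involutions of $S$ generate $S$, and two involutions generate a dihedral group. So a minimal generating set of involutions is a relative base of size at least $3$. From now on $H\neq S$.

\smallskip\noindent\textsc{Alternating groups.}
We treat $\Alt(6)$ as $\PSL_2(9)$, so here $H=\Sym(n)$ with $n\ge5$. The $n-2\geq 3$ subgroups $\langle(1,2,i)\rangle$, for $3\le i\le n$, form an irredundant family. Each is normalized by the supplement $\langle(1,2)\rangle$, and Lemma~\ref{l:large} applies.

\smallskip\noindent\textsc{Sporadic groups.}
These are covered by Lemma~\ref{l:spor}.

\smallskip\noindent\textsc{Groups of Lie type.}
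Let $(B,N)$ be the standard $BN$-pair, and let $I$ be the set of simple reflections of $N/(B\cap N)$. By Section~\ref{sec:notation}, $L=N_H(B)\cap N_H(N)$ is a supplement, and it permutes $I$.

Suppose that $I$ is the disjoint union of two non-empty $L$-invariant sets $I_1$ and $I_2$. Let $N_i$ be the preimage of $\langle I_i\rangle$ in $N$. Then $\langle B,N_i\rangle$ is a proper parabolic subgroup and $\langle N_1,N_2\rangle=N$. So $B,N_1,N_2$ is an irredundant family, and Lemma~\ref{l:large} gives a relative base of size at least $3$.

Suppose instead that $L$ is transitive on $I$. Then $S$ has rank one, or $S$ is $\PSL_3(q)$, $\Sp_4(2^f)$ or $G_2(3^f)$. The groups of rank one are $\PSL_2(q)$, $\PSU_3(q)$, ${}^2B_2(q)$ and ${}^2G_2(q)$. Hence, by Lemmas~\ref{l:three} and~\ref{l:low}, either there is a relative base of size at least $3$, or $|\M(x)|\le2$ for some $pp$-element $x\in S$. In the latter case $\{x\}$ is a relative base by Lemma~\ref{l:small}(a), while Lemma~\ref{l:large} applied to the family $B,N$ gives one of size at least $2$.
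\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $G$ is a non-solvable $\Bpp$-group. By Lemma~\ref{l:add} we may pass to a quotient and assume that $G$ has a non-abelian minimal normal subgroup $N$. By Theorem~\ref{thm:as} and Lemma~\ref{l:wreath}, $(G,N)$ has relative bases of two different sizes. This contradicts Lemma~\ref{l:add}.
\end{proof}

\section{Proof of Corollary~\ref{cor:bound}}\label{sec:bound}

We use induction on $|G|$, the case $G=1$ being trivial. Let $N$ be the smallest non-trivial term of the series. If $N\nleq\Phi(G)$, then $N$ has a proper supplement, so $(G,N)$ has a non-empty relative base. If $N$ is non-abelian, then Theorem~\ref{thm:as} and Lemma~\ref{l:wreath} give two non-empty relative bases of different sizes, and one of them has size at least $2$. So in every case some relative base is at least as large as the contribution of $N$ to $a+b$. The result follows from Lemma~\ref{l:add} and the inductive hypothesis for $G/N$.\qed

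\begin{thebibliography}{99}

\bibitem{AK} P.~Apisa and B.~Klopsch, A generalization of the Burnside basis theorem, \emph{J. Algebra} \textbf{400} (2014), 8--16. Numbering as in arXiv:1211.6137.

\bibitem{BHR} J.~N.~Bray, D.~F.~Holt and C.~M.~Roney-Dougal, \emph{The maximal subgroups of the low-dimensional finite classical groups}, London Math. Soc. Lecture Note Ser. 407, Cambridge University Press, 2013.

\bibitem{Atlas} J.~H.~Conway, R.~T.~Curtis, S.~P.~Norton, R.~A.~Parker and R.~A.~Wilson, \emph{Atlas of finite groups}, Oxford University Press, 1985.

\bibitem{GLS} D.~Gorenstein, R.~Lyons and R.~Solomon, \emph{The classification of the finite simple groups, Number 3}, Math. Surveys Monogr. 40.3, American Mathematical Society, 1998.

\bibitem{Gur} R.~M.~Guralnick, Some applications of subgroup structure to probabilistic generation and covers of curves, in \emph{Algebraic groups and their representations} (Cambridge, 1997), Kluwer, 1998, 301--320.

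\bibitem{King} C.~S.~H.~King, Generation of finite simple groups by an involution and an element of prime order, \emph{J. Algebra} \textbf{478} (2017), 153--173.

\bibitem{KS} J.~Krempa and A.~Stocka, On some sets of generators of finite groups, \emph{J. Algebra} \textbf{405} (2014), 122--134.

\bibitem{L1} A.~Lucchini, The largest size of a minimal generating set of a finite group, \emph{Arch. Math.} \textbf{101} (2013), 1--8.

\bibitem{L2} A.~Lucchini, Minimal generating sets of maximal size in finite monolithic groups, \emph{Arch. Math.} \textbf{101} (2013), 401--410.

\bibitem{LS} A.~Lucchini and P.~Spiga, Independent sets of generators of prime power order, \emph{Expo. Math.} \textbf{40} (2022); arXiv:2101.06226.

\bibitem{St} A.~Stocka, Sets of prime power order generators of finite groups, \emph{Algebra Discrete Math.} \textbf{29} (2020), 129--138.

\bibitem{W} R.~A.~Wilson, Maximal subgroups of sporadic groups, arXiv:1701.02095.

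\bibitem{Z} K.~Zsigmondy, Zur Theorie der Potenzreste, \emph{Monatsh. Math. Phys.} \textbf{3} (1892), 265--284.

\end{thebibliography}

\end{document}
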